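\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Mod}{mod}
\newcommand{\Ha}{\mathcal{H}^2}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cC}{\mathcal{C}}

\title[A short proof of cofat uniformization]{A short proof of the cofat uniformization theorem on metric two-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Li and Rajala: a cofat domain on an upper Ahlfors $2$-regular metric two-sphere is $\frac{\pi}{2}$-quasiconformally equivalent to a circle domain, with point-components corresponding to points and non-trivial components to disks. The proof does not use transboundary modulus, Sobolev spaces or the coarea inequality. It rests on one area inequality for two crossing annuli, which comes directly from the geometric definition of quasiconformality.
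\end{abstract}

\maketitle

\section{Introduction}

Koebe's conjecture is the multiply connected counterpart of the Riemann mapping theorem. It asks for a conformal map from an arbitrary domain in $\Sp$ onto a \emph{circle domain}, one whose complementary components are all closed disks or points.

The finitely connected case is due to Koebe \cite{Koe} and the countably connected case to He and Schramm \cite{HS}. A proof of the full conjecture was recently announced in \cite{OAI}. In general, a uniformizing map can blow up a complementary point to a disk or collapse a continuum to a point. Schramm's \emph{cofat uniformization theorem} \cite{Sch} gives a geometric condition under which both can be avoided, and Li and Rajala \cite{LR} carried it over to metric spheres. This paper gives a simpler proof of their result.

A \emph{metric two-sphere} is a metric space $(X,d)$ homeomorphic to $\Sp$ with $\Ha(X)<\infty$. It is \emph{upper Ahlfors $2$-regular} if, for some $\alpha\geq 1$,
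\begin{equation}\label{upper}
\Ha(B(x,R))\leq \alpha R^2 \quad \text{whenever } x\in X \text{ and } 0<R<\diam(X).
\end{equation}
For a domain $\Omega\subset X$, the collection $\cC(\Omega)$ of components of $X\setminus\Omega$ splits into the \emph{point-components} $\cC_P(\Omega)$ and the remaining, \emph{non-trivial} components $\cC_N(\Omega)$. A homeomorphism $f\colon\Omega\to D$ between domains in two-spheres induces a bijection $\hat f\colon\cC(\Omega)\to\cC(D)$; see Section \ref{components}. The domain $\Omega$ is \emph{$\tau$-cofat} if
\begin{equation}\label{fat}
\Ha(p\cap B(x,R))\geq\tau R^2 \quad\text{whenever } x\in p\in\cC_N(\Omega) \text{ and } p\not\subset B(x,R),
\end{equation}
and \emph{cofat} if this holds for some $\tau>0$.

\begin{theorem}[{\cite[Theorem 1.1]{LR}}]\label{main}
Every cofat domain $\Omega$ on an upper Ahlfors $2$-regular metric two-sphere $X$ admits a $\frac{\pi}{2}$-quasiconformal homeomorphism $f$ onto a circle domain $D\subset\Sp$ such that
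\begin{equation}\label{types}
\hat f(\cC_N(\Omega))=\cC_N(D)\quad\text{and}\quad \hat f(\cC_P(\Omega))=\cC_P(D).
\end{equation}
\end{theorem}

Like \cite{LR}, we take as known the case $\Omega=X$, which is the theorem of Rajala and Romney, and Koebe's theorem for finitely connected domains. Together they give quasiconformal maps $f_j$ from finitely connected domains containing $\Omega$ onto circle domains. The difficulty is to control the complementary components of the image as $j\to\infty$. For this we use only textbook complex analysis, measure theory and topology.

Our tool is Proposition \ref{key}. It says that if annuli $A\subset X$ and $A'\subset\mathbb{C}$, with radii $s,2s$ and $r,2r$, cross each other under $f_j$, then
\begin{equation}\label{intro}
s^2r^2\leq C\,\Ha\big(A\cap\hat f_j^{-1}(A')\big)\,\area\big(A'\cap\hat f_j(A)\big).
\end{equation}
The two factors are at most $4\alpha s^2$ and $3\pi r^2$, so each is also bounded from below. If a component grew in the limit, then arbitrarily many annuli $A$ would occupy disjoint portions of definite size in one $A'$. If a component collapsed, then arbitrarily small annuli $A'$ would have preimages of definite measure. Both contradict the finiteness of area.

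We now compare with earlier work. As far as we know, \cite{LR} contains the only previous proof of Theorem \ref{main}. It combines upper and lower bounds for Schramm's transboundary modulus, both on $X$ and on circle domains. Its ingredients include Williams' Sobolev characterization of quasiconformality \cite{Wil}, an estimate adapted from Esmayli and Rajala \cite{ER}, a quasiconformal kernel convergence theorem, the metric coarea inequality, and the existence of rectifiable arcs in level sets. None of these is needed here. Transboundary modulus also underlies the recent planar theorems in \cite{ER,KN,LR2}, while Ntalampekos \cite{Nta} treats similar limits through a transboundary upper gradient inequality. The much deeper result of \cite{OAI}, which we do not use, would give a map onto a circle domain but does not assert \eqref{types}.

Several ideas are borrowed. The approximation scheme is that of \cite{Sch,ER,LR}, and bounding the squared width of a fat component by its area is Schramm's idea. The separated annuli in Step 1 of Section \ref{limit} are a variant of those in \cite{ER,LR}. The proof of \eqref{intro} is an instance of the classical length--area method. It cuts an annulus into thin strips, a familiar way of extracting analytic information from modulus bounds; compare \cite{Wil}. Our contribution is the symmetric inequality \eqref{intro} and the observation that it alone controls the limit.

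\section{Preliminaries}

We identify $\Sp$ with $\mathbb{C}\cup\{\infty\}$ and use the Euclidean metric on $\mathbb{C}$. In both $X$ and $\mathbb{C}$, the symbols $B(x,r)$, $\overline B(x,r)$ and $S(x,r)$ stand for open balls, closed balls and spheres, and
\[
A(x,r):=\overline B(x,2r)\setminus B(x,r)
\]
is a closed annulus. Lebesgue measure is written $|\cdot|$ on $\mathbb{R}$ and $\area$ on $\mathbb{C}$. We normalize $\Ha$ to agree with the latter.

\subsection{Conformal modulus}
A Borel function $\rho\geq0$ is \emph{admissible} for a curve family $\Gamma$ if $\int_\gamma\rho\,ds\geq1$ for all locally rectifiable $\gamma\in\Gamma$. The \emph{modulus} $\Mod\Gamma$ is the infimum of $\int\rho^2\,d\Ha$ over such $\rho$. It is conformally invariant; in particular, the spherical and Euclidean metrics give the same value for families in $\mathbb{C}$.

\begin{definition}
A homeomorphism $g$ between domains in metric two-spheres is \emph{$K$-quasiconformal} ($K$-QC) if all curve families $\Gamma$ in its domain satisfy $K^{-1}\Mod\Gamma\leq\Mod g\Gamma\leq K\Mod\Gamma$.
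\end{definition}

These are the two uniformization theorems that we quote.

\begin{theorem}[Rajala \cite{Raj}, with the constant of Romney \cite{Rom}]\label{RR}
Every upper Ahlfors $2$-regular metric two-sphere admits a $\frac\pi2$-QC homeomorphism onto $\Sp$.
\end{theorem}

\begin{theorem}[Koebe \cite{Koe}; see {\cite[Chapter V]{Gol}}]\label{koebe}
Every finitely connected domain in $\Sp$ containing $\infty$ admits a conformal map $\varphi$ onto a circle domain with $\varphi(z)=z+O(1/z)$ at $\infty$.
\end{theorem}

\subsection{Complementary components}\label{components}
Let $G$ be a domain in a two-sphere. Then
\begin{equation}\label{bdry}
\emptyset\neq\partial p\subset\overline G\quad\text{for all } p\in\cC(G),
\end{equation}
since a point of $p\setminus\overline G$ has a connected neighborhood which misses $G$ and therefore lies in $p$.

Let $g\colon G\to G'$ be a homeomorphism between domains $G\subset X$ and $G'\subset\Sp$. It is standard, and implicit in the statement of Theorem \ref{main}, that $g$ extends to a homeomorphism $\hat g$ between the spaces obtained by collapsing each complementary component to a point. Thus $\hat g\colon\cC(G)\to\cC(G')$ is a bijection, and for $p\in\cC(G)$ and $x_m\in G$,
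\begin{equation}\label{ends}
x_m \text{ approaches } p\quad\Longleftrightarrow\quad g(x_m)\text{ approaches }\hat g(p).
\end{equation}

We view $\hat g$ as a set-valued map on all of $X$: put $\hat g(x):=\{g(x)\}$ if $x\in G$, and $\hat g(x):=\hat g(p)$ if $x\in p\in\cC(G)$. These sets are compact and connected, and they partition $\Sp$. For $E\subset X$ and $F\subset\Sp$, let
\[
\hat g(E):=\bigcup_{x\in E}\hat g(x),\qquad \hat g^{-1}(F):=\{x\in X:\hat g(x)\cap F\neq\emptyset\}.
\]

\begin{lemma}\label{conn}
If $G$ is finitely connected and $E\subset X$ is connected, then $\hat g(E)$ is connected.
\end{lemma}

\begin{proof}
Suppose that disjoint open sets $O_1,O_2$ cover $\hat g(E)$. The disjoint sets $\{x\in X:\hat g(x)\subset O_i\}$, $i=1,2$, are open by \eqref{ends} and the finiteness of $\cC(G)$. They cover $E$ because each $\hat g(x)$ is connected. Hence one of them contains $E$.
\end{proof}

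\section{Approximation by finitely connected domains}\label{approx}

Let $X$ satisfy \eqref{upper} and let $\Omega\subset X$ be $\tau$-cofat. By \eqref{fat} we have $\tau\diam(p)^2\leq\Ha(p)$ for every $p\in\cC_N(\Omega)$, so
\begin{equation}\label{l2}
\sum_{p\in\cC_N(\Omega)}\diam(p)^2<\infty.
\end{equation}
List the non-trivial components in a sequence, and let $\Omega_j$ be $X$ with the first $j$ of them removed (all of them, if there are fewer than $j$). By \eqref{bdry}, the set $\Omega\cup p$ is connected for each $p\in\cC(\Omega)$. Hence $\Omega_j$ is a finitely connected $\tau$-cofat domain containing $\Omega$, and $\cC(\Omega_j)\subset\cC_N(\Omega)$.

Let $h\colon X\to\Sp$ be given by Theorem \ref{RR}. After a M\"obius transformation, $h(\Omega)$ contains $\{|z|\geq1\}\cup\{\infty\}$. Let $\varphi_j$ be the map that Theorem \ref{koebe} provides for $h(\Omega_j)$. Then
\[
f_j:=\varphi_j\circ h\colon\Omega_j\to D_j
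\]
is a $\frac\pi2$-QC map onto a circle domain, and it sends $x_\infty:=h^{-1}(\infty)$ to $\infty$.

The image of $\{|z|>1\}$ under a univalent map of the form $z+O(1/z)$ contains $\{|w|>2\}$; see \cite[Chapter II, \S4]{Gol}. Consequently $\Sp\setminus D_j\subset\overline B(0,2)$, and $|\varphi_j(z)-z|\leq3$ for $z\in h(\Omega)$ with $|z|\leq1$. The maximum principle extends this bound to all of $h(\Omega)$. By the theorems of Montel and Hurwitz, a subsequence of $(\varphi_j)$, which we do not relabel, converges locally uniformly on $h(\Omega)$ to a conformal map $\varphi$ fixing $\infty$. So $f_j$ converges on $\Omega$ to the $\frac\pi2$-QC map
\[
f:=\varphi\circ h\colon\Omega\to D:=f(\Omega).
\]

\begin{theorem}\label{conv}
The limit map $f$ satisfies
\begin{align}
&\hat f_j(p)\to\hat f(p)\text{ in the Hausdorff metric} &&\text{for all } p\in\cC(\Omega),\label{c1}\\
&\hat f(p)\text{ is not a point} &&\text{for all } p\in\cC_N(\Omega).\label{c2}
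\end{align}
\end{theorem}

This implies Theorem \ref{main}. Indeed, if $p$ is a point-component, then $p\subset\Omega_j$, so each $\hat f_j(p)$ is a point, and so is $\hat f(p)$ by \eqref{c1}. If $p$ is non-trivial, then $\hat f_j(p)\in\cC(D_j)$ for large $j$, so $\hat f(p)$ is a disk by \eqref{c1} and \eqref{c2}. As $\hat f\colon\cC(\Omega)\to\cC(D)$ is a bijection, $D$ is a circle domain and \eqref{types} holds.

\section{The area estimate}

We say that a connected subset of $\Sp$ \emph{crosses} the annulus $A(y,r)\subset\mathbb{C}$ if it has a point in $B(y,r)$ and a point outside $\overline B(y,2r)$. Such a set meets every circle $S(y,t)$ with $r\leq t\leq2r$. The next proposition is the only estimate needed for Theorem \ref{conv}. It holds on every metric two-sphere $X$.

\begin{proposition}\label{key}
Let $g\colon G\to G'$ be a $K$-QC map from a finitely connected $\tau$-cofat domain $G\subset X$ onto a circle domain containing $\infty$. Let $A=A(a,s)\subset X$ and $A'=A(y,r)\subset\mathbb{C}$. Suppose that there are connected sets
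\[
E_0\subset B(a,s)\quad\text{and}\quad E_1\subset X\setminus B(a,2s)
\]
such that both $\hat g(E_0)$ and $\hat g(E_1)$ cross $A'$. Then
\[
s^2r^2\leq C\,\Ha\big(A\cap\hat g^{-1}(A')\big)\,\area\big(A'\cap\hat g(A)\big),
\qquad C:=\max\Big\{K,\frac{16}{\pi\tau}\Big\}.
\]
\end{proposition}

The sets $\hat g(E_0)$ and $\hat g(E_1)$ are automatically connected, by Lemma \ref{conn}. To verify the hypothesis it is therefore enough to locate two points in each.

\section{Proof of Proposition \ref{key}}

Put $u(x):=d(a,x)$. We cover $[s,2s]\times[r,2r]$ by rectangles of two kinds, coming from complementary components and from thin strips between level sets of $u$, and estimate the area of each rectangle.

Let $\mathcal P$ be the finite collection of those $p\in\cC(G)$ for which both of the compact intervals
\[
I_p:=u(p)\cap[s,2s],\qquad T_p:=\{t\in[r,2r]:S(y,t)\cap\hat g(p)\neq\emptyset\}
\]
are non-empty.

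\begin{lemma}\label{holes}
For every $p\in\mathcal P$,
\[
|I_p|^2|T_p|^2\leq \frac{16}{\pi\tau}\,\Ha(p\cap A)\,\area(\hat g(p)\cap A').
\]
\end{lemma}

\begin{proof}
We may assume that both intervals have positive length. Choose $x\in p$ so that $u(x)$ is the midpoint of $I_p$. Since $u$ is $1$-Lipschitz, the ball $B(x,|I_p|/2)$ lies in $A$ and does not contain $p$. So $\tau|I_p|^2/4\leq\Ha(p\cap A)$ by \eqref{fat}.

Take a ray from $y$ containing the center of the disk $\hat g(p)$. Its points at distances $t\in T_p$ from $y$ form a segment of length $|T_p|$ on a diameter of $\hat g(p)$. The disk having this segment as a diameter lies in $\hat g(p)\cap A'$. So $\pi|T_p|^2/4\leq\area(\hat g(p)\cap A')$.
\end{proof}

For a closed interval $I\subset[s,2s]$ of positive length, define
\begin{align*}
V_I&:=\{x\in G: u(x)\in\operatorname{int}I,\ g(x)\in A'\},\\
T_I&:=[r,2r]\setminus\bigcup\{T_p: p\in\mathcal P,\ I_p\cap I\neq\emptyset\}.
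\end{align*}

\begin{lemma}\label{strips}
We have $|I|^2|T_I|^2\leq K\,\Ha(V_I)\,\area(g(V_I))$.
\end{lemma}

\begin{proof}
Write $I=[c_0,c_1]$ and let $v:=\min\{\max\{u,c_0\},c_1\}$. Fix $t\in T_I$. If $p\in\cC(G)$ and $\hat g(p)$ meets $S(y,t)$, then the compact interval $u(p)$ misses $I$, by the definition of $T_I$. So $v\equiv c_0$ or $v\equiv c_1$ on a neighborhood of $p$. Therefore
\[
\psi(w):=v(x)\quad\text{for } w\in S(y,t)\cap\hat g(x)
\]
is a well-defined function on $S(y,t)$. By \eqref{ends}, it is identically $c_0$ or identically $c_1$ near each point of $S(y,t)\setminus G'$. In particular, $\psi$ is continuous. It takes both values $c_0$ and $c_1$, because $S(y,t)$ meets $\hat g(E_0)$ and $\hat g(E_1)$.

Let $\gamma_t$ be a shortest closed arc of $S(y,t)$ joining $\{\psi=c_0\}$ to $\{\psi=c_1\}$. Then $c_0<\psi<c_1$ on the interior of $\gamma_t$, so $\gamma_t$ lies in $G'$, endpoints included. The arc $g^{-1}(\gamma_t)$ has length at least $|I|$, and its interior lies in $V_I$. Thus, for $\Gamma:=\{\gamma_t:t\in T_I\}$, the function $|I|^{-1}\chi_{V_I}$ is admissible for $g^{-1}\Gamma$, and
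\[
\Mod\Gamma\leq K\Mod g^{-1}\Gamma\leq K|I|^{-2}\,\Ha(V_I).
\]
If $\rho$ is admissible for $\Gamma$, then polar coordinates give
\[
|T_I|\leq\int_{T_I}\int_{S(y,t)}\rho\,\chi_{g(V_I)}\,d\mathcal{H}^1\,dt\leq\int_{g(V_I)}\rho\,d\Ha .
\]
By the Cauchy--Schwarz inequality, $|T_I|^2\leq\area(g(V_I))\Mod\Gamma$. The two bounds for $\Mod\Gamma$ prove the lemma.
\end{proof}

Now divide $[s,2s]$ into closed intervals $I$ of equal length $\delta$. Each satisfies
\[
r\leq|T_I|+\sum_{p\in\mathcal P:\,I_p\cap I\neq\emptyset}|T_p|.
\]
Multiply by $|I|$ and sum over $I$. The intervals that meet a given $I_p$ have total length at most $|I_p|+2\delta$, so
\[
sr\leq\sum_I|I||T_I|+\sum_{p\in\mathcal P}|I_p||T_p|+2\delta r\,\#\mathcal P.
\]
The sets $V_I$ and $p\cap A$, $p\in\mathcal P$, are pairwise disjoint subsets of $A\cap\hat g^{-1}(A')$. Likewise, the sets $g(V_I)$ and $\hat g(p)\cap A'$ are pairwise disjoint subsets of $A'\cap\hat g(A)$. Lemmas \ref{holes} and \ref{strips} and the Cauchy--Schwarz inequality give
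\[
sr\leq\Big(C\,\Ha\big(A\cap\hat g^{-1}(A')\big)\,\area\big(A'\cap\hat g(A)\big)\Big)^{1/2}+2\delta r\,\#\mathcal P.
\]
Letting $\delta\to0$ proves the proposition. \qed

\section{Proof of Theorem \ref{conv}}\label{limit}

We apply Proposition \ref{key} to the maps $f_j$ of Section \ref{approx}. The constant $C$ is the same for all $j$.

Fix $p\in\cC(\Omega)$. For large $j$, the set $\hat f_j(p)$ is a closed disk or a point in $\overline B(0,2)$. Let $q$ be the Hausdorff limit of any convergent subsequence; it is again a closed disk or a point. By compactness, \eqref{c1} follows if we show that $q=\hat f(p)$. In Steps 1 and 2, the index $j$ runs along this subsequence.

\medskip
\textbf{Step 1: The boundary of $\hat f(p)$ lies in $q$.}
Suppose that $y\in\partial\hat f(p)\setminus q$. Choose $r>0$ with $\overline B(y,2r)\cap q=\emptyset$, and let $A':=A(y,r)$. Then
\begin{equation}\label{away}
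\hat f_j(p)\cap\overline B(y,2r)=\emptyset\quad\text{for all large } j.
\end{equation}
By \eqref{bdry} applied to $D$, there are $b_m\in\Omega$ with $f(b_m)\in B(y,r)$ and $f(b_m)\to y$. By \eqref{ends}, we may assume that $b_m\to a\in p$. Let $E_1$ be a curve in $\Omega$ from $b_1$ to $x_\infty$.

Given $0<s<\dist(a,E_1)/2$, let $E_0$ be the component of $B(a,s)$ containing $a$. It is open, since $X$ is locally connected, so it contains some $b_m$. For large $j$, the set $\hat f_j(E_0)$ crosses $A'$, because it contains $f_j(b_m)$ and $\hat f_j(a)=\hat f_j(p)$. So does $\hat f_j(E_1)$, which contains $f_j(b_1)$ and $\infty$. Since $\Ha(A(a,s))\leq4\alpha s^2$ by \eqref{upper}, Proposition \ref{key} yields
\begin{equation}\label{portion}
\area\big(A'\cap\hat f_j(A(a,s))\big)\geq\frac{r^2}{4\alpha C}\quad\text{for all } j\geq j(s).
\end{equation}

We use this at a sequence of scales $s_n$, starting from any positive $s_1<\dist(a,E_1)/2$. By \eqref{l2}, only finitely many elements of $\cC(\Omega)\setminus\{p\}$ have diameter at least $s_n/2$. Choose $0<s_{n+1}<s_n/4$ so that $\overline B(a,2s_{n+1})$ misses all of them. The annuli $A(a,s_n)$ are then pairwise disjoint, and no element of $\cC(\Omega)\setminus\{p\}$ meets two of them. By \eqref{away}, the sets
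\[
A'\cap\hat f_j(A(a,s_n)),\qquad n=1,2,\ldots,
\]
are pairwise disjoint for each large $j$. Given $N$, take $j$ so large that \eqref{portion} holds for $s_1,\ldots,s_N$. Then
\[
\frac{Nr^2}{4\alpha C}\leq\area(A')=3\pi r^2,
\]
which is false for large $N$.

\medskip
\textbf{Step 2: The sets $q$ and $\hat f(p)$ coincide.}
By Rouch\'e's theorem applied to $\varphi_j\to\varphi$, each point of $D\cap\mathbb{C}$ has a neighborhood that lies in $f_j(\Omega)$ for all large $j$. As $f_j(\Omega)$ misses $\hat f_j(p)$, we get $q\cap D=\emptyset$. The set $q$ is connected and meets $\hat f(p)$ by Step 1, so $q\subset\hat f(p)$.

Conversely, the connected set $\Sp\setminus q$ misses $\partial\hat f(p)$ and contains the point $\infty\notin\hat f(p)$. Hence it misses $\hat f(p)$. This proves \eqref{c1}.

\medskip
\textbf{Step 3: Non-trivial components do not collapse.}
Suppose that $p\in\cC_N(\Omega)$ and $\hat f(p)=\{y\}$. Choose distinct points $a,b\in\partial p$, for instance the preimages of two points realizing the diameter of $h(p)$, and let $s:=d(a,b)/3$. Let $E_0$ and $E_1$ be the components of $B(a,s)$ and $B(b,s)$ containing $a$ and $b$, respectively. They are open, so by \eqref{bdry} there are points $x_i\in E_i\cap\Omega$, $i=0,1$.

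Let $r>0$ be so small that $f(x_0),f(x_1)\notin\overline B(y,2r)$. For large $j$ the same holds for $f_j(x_0)$ and $f_j(x_1)$, while $\hat f_j(p)\subset B(y,r)$ by \eqref{c1}. So $\hat f_j(E_0)$ and $\hat f_j(E_1)$ cross $A(y,r)$. This annulus has area $3\pi r^2$, and Proposition \ref{key} yields
\[
\Ha\big(\hat f_j^{-1}(A(y,r))\big)\geq c:=\frac{s^2}{3\pi C}\quad\text{for all } j\geq j(r).
\]

Let $Z_r$ be the set of points that belong to $\hat f_j^{-1}(A(y,r))$ for infinitely many $j$. Since $\Ha(X)<\infty$, the reverse Fatou lemma gives $\Ha(Z_r)\geq c$. As $c$ does not depend on $r$, the same lemma gives a point $x$ that belongs to $Z_{1/n}$ for infinitely many $n$.

We have $\hat f_j(x)\to\hat f(x)$, by the definition of $f$ if $x\in\Omega$ and by \eqref{c1} otherwise. Therefore the compact set $\hat f(x)$ meets infinitely many of the closed annuli $A(y,1/n)$. It follows that $\hat f(x)$ is a non-trivial component of $\Sp\setminus D$ containing $y$. This is impossible, because $\{y\}=\hat f(p)$ is itself a component. We have proved \eqref{c2}, and with it Theorems \ref{conv} and \ref{main}. \qed

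\begin{remark}
Condition \eqref{upper} was used only to obtain $h$ and to bound $\Ha(A(a,s_n))$ in Step 1. There $a\in\partial\Omega$, and the $s_n$ can be taken from any sequence tending to zero. So the proof works, with $K$ in place of $\frac\pi2$, for a cofat domain $\Omega$ on any metric two-sphere that admits a $K$-QC map onto $\Sp$ and satisfies
\[
\liminf_{R\to0}\frac{\Ha(B(a,R))}{R^2}<\infty\quad\text{for every } a\in\partial\Omega.
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{ER} B. Esmayli and K. Rajala, \emph{Conformal uniformization of domains bounded by quasitripods}, arXiv:2401.08485.

\bibitem{Gol} G. M. Goluzin, \emph{Geometric theory of functions of a complex variable}, Transl. Math. Monogr. 26, Amer. Math. Soc., 1969.

\bibitem{HS} Z.-X. He and O. Schramm, \emph{Fixed points, Koebe uniformization and circle packings}, Ann. of Math. (2) 137 (1993), 369--406.

\bibitem{KN} C. Karafyllia and D. Ntalampekos, \emph{Koebe uniformization, John domains, and transboundary modulus}, arXiv:2609.31216.

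\bibitem{Koe} P. Koebe, \emph{Abhandlungen zur Theorie der konformen Abbildung. VI}, Math. Z. 7 (1920), 235--301.

\bibitem{LR} C. Li and K. Rajala, \emph{Uniformization of cofat domains on metric two-spheres}, arXiv:2504.14277.

\bibitem{LR2} C. Li and K. Rajala, \emph{Conformal uniformization of uniformly non-collinear domains}, arXiv:2611.41295.

\bibitem{Nta} D. Ntalampekos, \emph{Conformal uniformization of planar packings by disk packings}, Adv. Math. 428 (2023); arXiv:2210.00164.

\bibitem{OAI} OpenAI, \emph{Koebe's circle-domain conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Raj} K. Rajala, \emph{Uniformization of two-dimensional metric surfaces}, Invent. Math. 207 (2017), 1301--1375.

\bibitem{Rom} M. Romney, \emph{Quasiconformal parametrization of metric surfaces with small dilatation}, Indiana Univ. Math. J. 68 (2019), 1003--1011.

\bibitem{Sch} O. Schramm, \emph{Transboundary extremal length}, J. Anal. Math. 66 (1995), 307--329.

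\bibitem{Wil} M. Williams, \emph{Geometric and analytic quasiconformality in metric measure spaces}, Proc. Amer. Math. Soc. 140 (2012), 1251--1266.

\end{thebibliography}

\end{document}
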